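# Non-colliding telegraph processes: a Karlin–McGregor formula, the law of the maximum, and Tracy–Widom limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the non-collision problem for any number $N$ of asymmetric telegraph processes (run-and-tumble particles), jointly with the law of their maximum. The killed transition kernel is an explicit determinant, and the survival probability is an explicit Pfaffian. We find the exact tail of the collision time and construct the system conditioned never to collide. Started from a point, its top particle is described exactly by the least singular value of a shifted Ginibre matrix. As $N\to\infty$, with speeds and reversal rate fixed, the top particle has GUE Tracy–Widom fluctuations. When the drift is negative, its all-time maximum has GOE Tracy–Widom fluctuations.

## 1. Introduction

A telegraph process moves with velocity $c_1>0$ or $-c_2<0$ and reverses at the times of a Poisson process of rate $\lambda$. For Brownian motion, maxima and collisions are handled by the reflection principle and its $N$-particle form, the Karlin–McGregor formula [KM]. The usual path-switching proof fails for telegraph processes. Two particles that cross have different velocities, so their futures cannot be exchanged.

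**Previous results.** For one particle, first-passage laws go back to [FK, SZ]; see also [DMS]. Cinque and Orsingher [CO] computed the law of the maximum for $c_1\ne c_2$, and noted that the reflection principle of the symmetric case is lost. Cinque [C] proved a reflection principle for $c_1=c_2$. For two particles without a barrier, Le Doussal, Majumdar and Schehr [LMS] computed the non-crossing probability and its $t^{-1/2}$ asymptotics. I know of no exact solution for three or more particles, or for two particles with a barrier.

**What is new.** Theorems 1 and 2 solve the problem for every $N$, arbitrary speeds, arbitrary initial states, and a barrier at any level. Theorem 4 gives sharp asymptotics and the conditioned process. Theorems 5 and 6 give its exact extreme-value laws and their Tracy–Widom limits. These limits lie outside the Brownian regime, since the mean spacing between particles is at most of the order of one run length.

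**Method and credit.** We attach to particle $i$ an integer $n_i$, equal to $i-1$ when it moves up and to $i$ when it moves down. At a collision, two particles have the same position *and the same integer*. This restores antisymmetry.

Determinants with such index shifts occur in Krattenthaler's enumeration of paths by turns [K], in Schütz's formula for the exclusion process [S], and in the five-vertex model [GKW]. The barrier-free case of Theorem 1 is a continuum relative of these. Ordered exponential random walks [DF] are another related solvable model. The Brownian prototype of our Pfaffian is in [DO], and the all-time maximum of non-colliding Brownian motions with drift is treated in [FW].

## 2. Results

We normalise $\lambda=1$ and $c_1+c_2=1$. For general parameters, multiply times by $\lambda$, multiply lengths by $\lambda/(c_1+c_2)$, and divide speeds by $c_1+c_2$. Put
$$\rho=c_2/c_1,\qquad \kappa=1/c_1-1/c_2 .$$

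Let $X_1,\dots,X_N$ be independent telegraph processes started at $x_1\ge\dots\ge x_N$. Set $\varepsilon_i(s)=0$ when the velocity of $X_i$ is $c_1$, and $\varepsilon_i(s)=1$ when it is $-c_2$. Velocities are right-continuous. Put
$$n_i(s)=i-1+\varepsilon_i(s).$$
Symbols without a time argument denote initial values. For $\beta\ge x_1$ define
$$\tau=\inf\{s:X_i(s)<X_{i+1}(s)\text{ for some }i\},\qquad \tau_\beta=\tau\wedge\inf\{s:X_1(s)>\beta\}.$$

Given $t$ and $\beta$, we use the coordinates
$$u_i=c_2t+\beta-x_i,\qquad v_i=c_1t-\beta+x_i,\qquad \xi_i=(u_i,v_i,n_i).$$
Define entire functions $p_k(u,v)$ by
$$\sum_{k\in\mathbb Z}p_k(u,v)z^k=e^{u(z-1)+v(1/z-1)}.\tag{1}$$
For $u,v>0$ we have $p_k=e^{-u-v}(u/v)^{k/2}I_k(2\sqrt{uv})$. This is the law of the difference of independent Poisson variables with means $u$ and $v$. Write
$$p_k^+=p_k\mathbf 1_{\{u,v>0\}},\qquad \Delta(z)=\prod_{i<j}(z_j-z_i),\qquad \operatorname{sg}(m)=\operatorname{sgn}\Delta(m),$$
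with $\operatorname{sgn}0=0$.

### The killed process

**Theorem 1 (Karlin–McGregor formula with a barrier).** Let $\eta\in\{0,1\}^N$ and $m_j=j-\eta_j$. As measures on $\{\beta>y_1>\dots>y_N\}$,
$$P\big(X(t)\in dy,\ \varepsilon(t)=\eta,\ \tau_\beta>t\big)=\det\big[K_{ij}(dy_j)\big]_{i,j=1}^N,$$
where, with $a=\beta-y$,
$$\begin{aligned}K_{ij}(dy)={}&\Big[p^+_{m_j-n_i}(u_i-a,\,v_i+a)-\rho^{-n_i}e^{-\kappa(\beta-x_i)}\,p^+_{m_j+n_i}(\rho v_i-a,\,u_i/\rho+a)\Big]dy\\&+\mathbf 1_{\{i=j,\ \varepsilon_i=\eta_i\}}\,e^{-t}\,\delta_{x_i+(c_1-\varepsilon_i)t}(dy).\end{aligned}$$

For $\beta>x_1+c_1t$ the subtracted term vanishes, and we get the formula without a barrier.

Theorem 1 also covers unequal reversal rates $\lambda_0,\lambda_1$ in states $0,1$. Scale time so that $\lambda_0\lambda_1=1$. The likelihood ratio with respect to unit rates is then $\prod_i\lambda_0^{\eta_i-\varepsilon_i}e^{t-\lambda_0U_i-\lambda_1(t-U_i)}$, where $U_i=y_i-x_i+c_2t$. It depends only on the endpoints, so it simply multiplies the determinant. The remaining results are for equal rates, as in [CO].

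Let $W(m)=1$ for $m>0$, $W(0)=0$, and $W(m)=-\rho^{-m}$ for $m<0$. Let $J(k)=1+\operatorname{sgn}k$ and
$$f(m,m')=W(m)W(m')\operatorname{sgn}(|m'|-|m|).$$
For $\xi=(u,v,n)$ and $\xi'=(u',v',n')$ write
$$\langle g\rangle=\sum_{m,m'\in\mathbb Z}p_{m-n}(u,v)\,p_{m'-n'}(u',v')\,g(m,m').$$
Split $f-1$ into four pieces $g_k$, and attach a linear form $\ell_k$ to each:

| $k$ | $g_k(m,m')$ | $\ell_k$ |
|---|---|---|
| 1 | $W(m)-1$ | $v$ |
| 2 | $-J(m-m')$ | $u+v'$ |
| 3 | $\rho^{-m}J(-m-m')$ | $\rho v+v'$ |
| 4 | $f-1-g_1-g_2-g_3$ | $v'$ |

Set
$$Q(\xi,\xi')=1+\sum_{k=1}^4\mathbf 1_{\{\ell_k\ge0\}}\langle g_k\rangle,\qquad Q(\xi)=1+\mathbf 1_{\{v\ge0\}}\langle g_1\rangle .$$

**Theorem 2 (non-collision and the maximum).** For all $t\ge0$ and $\beta\ge x_1$,
$$P(\tau_\beta>t)=\operatorname{Pf}\big[Q(\xi_i,\xi_j)\big]_{i<j}.$$
For odd $N$, the array is bordered by a last column with entries $Q(\xi_i)$. If $\beta\le x_N+c_1t$, the formula becomes
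$$P(\tau_\beta>t)=\sum_{m\in\mathbb Z^N}\operatorname{sg}(|m_1|,\dots,|m_N|)\prod_iW(m_i)\,p_{m_i-n_i}(u_i,v_i).\tag{2}$$
If $x_1-x_N\le t$, then for every real $c$,
$$P(\tau>t)=\sum_{m\in\mathbb Z^N}\operatorname{sg}(m)\prod_ip_{m_i-n_i}(c-x_i,\ t-c+x_i).\tag{3}$$

For $N=1$, formula (2) gives the two Bessel series of [CO] for the law of the maximum.

**Corollary 3.** Start all particles at $0$ with velocity $-c_2$.

(a) Given that there are $k$ reversals in total during $[0,t]$, the probability of no collision is $b_N(k)/N^k$. Here $b_N(k)$ is the number of standard Young tableaux with $k$ cells and at most $N$ rows.

(b) The time $\tau_0$ has the law of the exit time from $\{0<Y_1<\dots<Y_N\}$ of independent walks with $Y_i(0)=i$, jumping by $+1$ at rate $c_2$ and by $-1$ at rate $c_1$.

### The conditioned process

Let $\psi_z(x,n)=z^ne^{-x(z-1/z)}$, and define the following polynomial in $x$:
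$$h(x,\varepsilon)=\det\Big[\frac{\partial_z^{k-1}\psi_z(x_i,n_i)|_{z=1}}{(k-1)!}\Big]_{i,k=1}^N=\lim_{z_1,\dots,z_N\to1}\frac{\det[\psi_{z_k}(x_i,n_i)]}{\Delta(z)}.\tag{4}$$

**Theorem 4.** For every initial state with $\tau>0$ we have $h(x,\varepsilon)>0$, and
$$P(\tau>t)\sim h(x,\varepsilon)\Big(\prod_{j=1}^N\frac{\Gamma(j/2)}{\sqrt\pi}\Big)\,t^{-N(N-1)/4}\qquad(t\to\infty).\tag{5}$$
As $T\to\infty$, the laws $P(\,\cdot\mid\tau>T)$ converge in total variation on each $\mathcal F_t$ to
$$P^h(A)=E\big[h(X(t),\varepsilon(t));\,A,\ \tau>t\big]/h(x,\varepsilon).$$

For $N=2$ we have $h=n_2-n_1+2(x_1-x_2)$, and (5) is the asymptotic formula of [LMS].

In the last two theorems, **all particles start at $0$ with velocity $-c_2$**. Thus $n_i=i$ and $h=1$ initially. Put
$$\sigma(z)=\frac{(z^2(3-z))^{1/3}}{1-z}.$$

**Theorem 5 (the top particle).**

(a) Let $\mathcal G$ be an $N\times N$ matrix of independent standard complex Gaussians, with $E|\mathcal G_{ij}|^2=1$. For $-c_2t<\beta\le c_1t$,
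$$P^h(X_1(t)\le\beta)=P\Big(s_{\min}\big(\mathcal G+\sqrt{c_2t+\beta}\;I\big)^2\ge c_1t-\beta\Big),$$
where $s_{\min}$ is the least singular value.

(b) Fix $\vartheta>1$. Let $z_0\in(0,1)$ be the unique solution of $\alpha+\gamma=\vartheta$, where
$$\alpha=\frac{2-z_0}{2(1-z_0)^2},\qquad\gamma=\frac{z_0^3}{2(1-z_0)^2}.$$
Then for every real $s$,
$$\lim_{N\to\infty}P^h\Big(X_1(\vartheta N)\le(c_1\alpha-c_2\gamma)N+s\,\frac{\sigma(z_0)(N/2)^{1/3}}{z_0+1/z_0}\Big)=F_{\rm GUE}(s).$$

**Theorem 6 (the all-time maximum).** Suppose $c_1<c_2$. Let $r=\sqrt{c_1/c_2}$ and $M=\sup_{t\ge0}X_1(t)$.

(a) For $b\ge0$ we have $P^h(M\le b\sqrt{c_1c_2})=\det(I-H)_{\ell^2(\mathbb Z_{\ge0})}$, where
$$H(m,m')=\frac1{2\pi \mathrm i}\int_{1+\delta+\mathrm i\mathbb R}e^{-b(y-1/y)}\Big(\frac{1-r/y}{1-ry}\Big)^N\frac{dy}{y^{m+m'+3}},\qquad 1<1+\delta<1/r.$$

(b) For every real $s$,
$$\lim_{N\to\infty}P^h\Big(\frac M{\sqrt{c_1c_2}}\le\frac{rN}{1-r}+\frac s2\,\sigma(r)N^{1/3}\Big)=F_{\rm GOE}(s).$$

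## 3. Ladders

Fix $t$ and $\beta$. Let $\xi_i(s)=(u_i(s),v_i(s),n_i(s))$, where
$$u_i(s)=c_2(t-s)+\beta-X_i(s),\qquad v_i(s)=t-s-u_i(s).$$
When $\varepsilon_i=0$, $u_i$ decreases at unit speed and $v_i$ is constant. When $\varepsilon_i=1$, the roles are exchanged.

Velocities are right-continuous and piecewise constant. So on $\{\tau_\beta\le t\}$, at least one of the following holds at time $\tau_\beta$.

* **Collision.** For some $i$, $X_i=X_{i+1}$ and $(\varepsilon_i,\varepsilon_{i+1})=(1,0)$. Equivalently, $\xi_i=\xi_{i+1}$.
* **Barrier.** $X_1=\beta$ and $\varepsilon_1=0$. Equivalently, $\xi_1=(\rho v,v,0)$ for some $v\ge0$.

Conversely, either state forces an immediate exit.

Call a function $F$ on $\mathbb R^2\times\mathbb Z$ a **ladder** if it is smooth in $(u,v)$ and
$$(\partial_u+1)F(u,v,n)=F(u,v,n+1),\qquad(\partial_v+1)F(u,v,n)=F(u,v,n-1).$$
By (1), $\sum_mp_{m-n}(u,v)g(m)$ is a ladder whenever $g$ grows at most exponentially. Formula (1) also gives
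$$p_k(u,0)=0\ \ (k<0),\qquad p_k(0,v)=0\ \ (k>0),\qquad p_{-k}(\rho v,v)=\rho^{-k}p_k(\rho v,v).\tag{6}$$

**Lemma 7.** Let $F$ be a ladder.

(i) For each $i$, $F(\xi_i(s))$ is a bounded martingale on $[0,t]$.

(ii) The function
$$RF(u,v,n)=\rho^{-n}e^{(\rho-1)(v-u/\rho)}F(\rho v,u/\rho,-n)$$
is a ladder, and $RF=F$ at every point $(\rho v,v,0)$.

*Proof.* (i) If $\varepsilon_i=0$, the drift is $-\partial_uF(n_i)+F(n_i+1)-F(n_i)=0$. If $\varepsilon_i=1$, it is $-\partial_vF(n_i)+F(n_i-1)-F(n_i)=0$. The process $\xi_i$ stays in a compact set.

(ii) Differentiating,
$$\partial_uRF(n)=(\rho^{-1}-1)RF(n)+RF(n+1)-\rho^{-1}RF(n),$$
$$\partial_vRF(n)=(\rho-1)RF(n)+RF(n-1)-\rho RF(n).$$
These are the ladder equations. The last assertion is immediate. ∎

The operator $R$ is the reflection principle for unequal speeds. At $\xi_i$, its exponential factor equals $e^{-\kappa(\beta-x_i)}$.

We use three elementary facts about bounded martingales on $[0,t]$.

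**(P) Products.** A product of martingales that depend on disjoint sets of particles is a martingale, by independence. This applies to each term of a determinant or a Pfaffian.

**(S) Stopping.** If $T$ is a stopping time and $D(T)=0$ on $\{T\le t\}$, then $D(0)=E[D(t);T>t]$.

**(C) Cutting off.** Let $\ell(s)$ be a nonnegative linear combination of the $u_i(s)$ and $v_i(s)$. Suppose the martingale $D$ vanishes whenever $\ell=0$ and $\ell$ has negative right derivative. Then $\mathbf 1_{\{\ell\ge0\}}D$ is a martingale. Indeed, $\ell$ is continuous and nonincreasing. So this process is zero if $\ell(0)<0$, and otherwise it equals $D$ stopped at $\inf\{s:\ell(s)<0\}$.

## 4. Proof of Theorem 1

Take compact intervals $B_1<\dots<B_N$ in $(0,\infty)$ and smooth functions $\varphi_j$ supported in $B_j$. The products $\prod_j\varphi_j(\beta-y_j)$ determine measures on the open chamber, so it suffices to test against them.

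**Step 1: a ladder for each test function.** Using oriented integrals, set
$$G_j(u,v)=\int_{-v}^up_0(u-a,v+a)\varphi_j(a)\,da .$$
We have $(\partial_u+1)p_k=p_{k-1}$ and $(\partial_v+1)p_k=p_{k+1}$. Hence
$$(\partial_u+1)G_j=e^{-u-v}\varphi_j(u)+\int_{-v}^up_{-1}(u-a,v+a)\varphi_j(a)\,da .$$
Since $p_{-1}(\cdot,0)=0$, it follows that $(\partial_v+1)(\partial_u+1)G_j=G_j$. We therefore obtain a ladder by putting, for $k\ge0$,
$$G_j(u,v,k)=(\partial_u+1)^kG_j,\qquad G_j(u,v,-k)=(\partial_v+1)^kG_j .$$
For every $k\in\mathbb Z$,
$$G_j(u,v,k)=\int_{-v}^up_{-k}(u-a,v+a)\varphi_j(a)\,da+e_k.\tag{7}$$
The boundary terms satisfy $e_0=0$, $e_1=e^{-u-v}\varphi_j(u)$ and $e_{-1}=e^{-u-v}\varphi_j(-v)$. In general, $e_k$ is a combination of derivatives of $\varphi_j$, evaluated at $u$ if $k>0$ and at $-v$ if $k<0$.

Let $F_j(u,v,n)=G_j(u,v,n-m_j)$ and
$$D(s)=\det\big[(F_j-RF_j)(\xi_i(s))\big].$$
By Lemma 7 and (P), $D$ is a martingale. It vanishes at $\tau_\beta$: at a collision two rows agree, and at the barrier the first row is zero.

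**Step 2: identifying the determinant.** We claim that for all $t\ge0$ and $\beta\ge x_1\ge\dots\ge x_N$,
$$\det\big[(F_j-RF_j)(\xi_i)\big]=\det\Big[\int\varphi_j(\beta-y)K_{ij}(dy)\Big].\tag{8}$$

In $RF_j(\xi_i)$, the index in (7) is $-n_i-m_j\le0$. Any boundary term is evaluated at $-u_i/\rho\le0$, so it vanishes. The integral reduces to the range $0<a<\rho v_i$ and gives the subtracted term of $K_{ij}$.

In $F_j(\xi_i)$, the integral gives the first term of $K_{ij}$. The index is $k=i-j-1+\varepsilon_i+\eta_j$. For $i=j$, the boundary term is exactly the contribution of the atom. For $i>j$ we have $k\ge0$, and for $i<j$ we have $k\le0$. So the two matrices in (8) are equal unless

1. $u_i\in B_j$ for some $i>j$, or
2. $-v_i\in B_j$ for some $i<j$.

In both matrices, entry $(i',j')$ vanishes unless $B_{j'}$ meets $[-v_{i'},u_{i'}]$. For the reflected term this uses $\rho v_{i'}\le u_{i'}$. Both endpoints of this interval are nondecreasing in $i'$.

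In case 1, all entries with $i'\le i\le j'$ therefore vanish. In case 2, all entries with $j'\le i\le i'$ vanish. Either way, both matrices contain a zero block whose side lengths sum to $N+1$, so both determinants are zero. This proves (8).

**Step 3: conclusion.** On $\{\tau_\beta>t\}$, apply (8) with time horizon $0$ to the state at time $t$. Only the atoms remain, so
$$D(t)=\prod_j\varphi_j(\beta-X_j(t))\mathbf 1_{\{\varepsilon_j(t)=\eta_j\}}.$$
Now (S) and (8) give the theorem. ∎

## 5. Proofs of Theorem 2 and Corollary 3

Take $\xi=\xi_i(s)$ and $\xi'=\xi_j(s)$ with $i<j$. Then $n\ge0$, $n'\ge1$ and $n'\ge n$.

**Step 1.** *If $\ell_k=0$, then $\langle g_k\rangle=0$, except possibly when $k=1$ and $n=0$, or when $k=2$ and $n=n'$.*

The function $g_1$ is supported on $m\le0$. By (6), this settles $k=1$.

For $m'\ge1$ we have $f=1+g_1+g_2+g_3$. Indeed, both sides equal $\operatorname{sgn}(m'-m)$ if $m>0$, zero if $m=0$, and $-\rho^{-m}\operatorname{sgn}(m'+m)$ if $m<0$. So $g_4$ is supported on $m'\le0$, and (6) settles $k=4$.

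For the other two cases, (1) gives
$$\langle z^{m'-m}\rangle=z^{n'-n}e^{(u'+v)(z-1)+(u+v')(1/z-1)},\tag{9}$$
$$\langle\rho^{-m}z^{m+m'}\rangle=\rho^{-n}z^{n+n'}e^{(u/\rho+u')z+(\rho v+v')/z-u-v-u'-v'}.$$
The sums $\langle g_2\rangle$ and $\langle g_3\rangle$ involve only the coefficients of nonpositive powers of $z$ in the first and second series, respectively. The first series has no such powers if $\ell_2=0$ and $n'>n$. The second has none if $\ell_3=0$.

**Step 2: the Pfaffian is a martingale.** In the first exceptional case $i=1$ and $\varepsilon_1=0$, so $\ell_1$ has right derivative zero. In the second, $j=i+1$ and $(\varepsilon_i,\varepsilon_j)=(1,0)$, so $\ell_2$ has right derivative zero.

Each $\langle g_k\rangle$ is a martingale by Lemma 7 and (P), because the series converges uniformly on compact sets. By Step 1 and (C), $Q(\xi_i(s),\xi_j(s))$ and $Q(\xi_i(s))$ are martingales. By (P), so is their Pfaffian $D(s)$.

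**Step 3: $D(t)=1$ on $\{\tau_\beta>t\}$.** At time $t$ we have $0\le u=-v\le u'=-v'$, so every $\ell_k\le0$. An exceptional case with $\ell_k=0$ would be a barrier or collision state, which is excluded. Hence all entries above the diagonal equal $1$, and the Pfaffian is $1$.

**Step 4: $D=0$ at a collision.** Suppose $\xi_i=\xi_{i+1}=\xi$. Here $\ell_2=u+v\ge0$. If $v\ge0$, all four indicators equal $1$ and $Q(\xi,\xi)=\langle f\rangle$. If $v<0$, only the second does, and $Q(\xi,\xi)=\langle\operatorname{sgn}(m'-m)\rangle$. Both sums vanish by antisymmetry. So rows $i$ and $i+1$ of the skew-symmetric matrix agree.

**Step 5: $D=0$ at the barrier.** Let $\xi=(\rho v,v,0)$ with $v\ge0$. The substitution $m\mapsto-m$ and the last identity in (6) give
$$1+\langle g_1\rangle=0,\qquad\langle g_2\rangle+\langle g_3\rangle=0,\qquad\langle f\rangle=0 .$$
Thus $\langle g_4\rangle=0$ as well. Since $\ell_1\ge0$ and $\ell_2=\ell_3$, the first row vanishes.

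Now (S) proves the Pfaffian formula.

**Step 6: the special cases.** We use the identity $\operatorname{Pf}[\operatorname{sgn}(m_j-m_i)]=\operatorname{sg}(m)$, with a border of ones for odd $N$. It holds because both sides are antisymmetric and equal $1$ for increasing $m$.

If $\beta\le x_N+c_1t$, all indicators equal $1$. Then $Q(\xi_i,\xi_j)=\langle f\rangle$ and $Q(\xi_i)=\langle W(m)\rangle$. Expanding the Pfaffian gives (2).

For (3), choose $\beta>x_1+c_1t$, so that the barrier is out of reach and all $v_i<0$. If $x_1-x_N\le t$, the entries are $\langle\operatorname{sgn}(m'-m)\rangle$ and the border entries are $1$. By (9), the entries do not change when every $(u_i,v_i)$ is replaced by $(c-x_i,t-c+x_i)$. Expanding gives (3). ∎

*Proof of Corollary 3.* (a) Formula (3) with $c=t$ reads $P(\tau>t)=E\operatorname{sg}(Y(t))$, where the $Y_i$ are independent unit Poisson processes started at $i$. By the strong Markov property and antisymmetry, paths on which two of them meet contribute zero. The jump sequences that avoid a meeting are ballot words, which encode standard Young tableaux. Hence
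$$P(\tau>t)=e^{-Nt}\sum_kb_N(k)\,t^k/k!.$$
By scaling, the conditional probability in (a) does not depend on $t$. Compare coefficients of $t^k$.

(b) Formula (2) reads $P(\tau_0>t)=E\big[\operatorname{sg}(|Y_1(t)|,\dots,|Y_N(t)|)\prod_iW(Y_i(t))\big]$ for the walks in (b). The integrand equals $1$ inside the chamber. Its expectation vanishes from a state with $Y_i=Y_{i+1}$, by antisymmetry, and from a state with $Y_1=0$, by (6). Apply the strong Markov property at the exit time. ∎

## 6. Proof of Theorem 4

**Asymptotics.** Let $q_t(l)=p_l(t/2,t/2)$ and
$$A_t(m)=\sum_{l\in\mathbb Z^N}\operatorname{sg}(l)\prod_iq_t(l_i-m_i).$$
This function is bounded and antisymmetric. By (3) with $c=t/2$, for large $t$ the probability $P(\tau>t)$ is obtained from the Laurent series of $\prod_i\psi_{z_i}(x_i,n_i)$ by replacing each monomial $z^m$ with $A_t(m)$. By antisymmetry, we may use instead the series
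$$\frac1{N!}\det[\psi_{z_k}(x_i,n_i)]=\frac1{N!}\chi(z)\Delta(z).$$
Here $\chi$ is holomorphic on $(\mathbb C\setminus\{0\})^N$. Its Laurent coefficients $\chi_m$ are absolutely summable, and by (4) their sum is $h(x,\varepsilon)$.

Write $\nabla q(l)=q(l-1)-q(l)$. Since $\Delta(z)=\det[(z_i-1)^{k-1}]$,
$$P(\tau>t)=\frac1{N!}\sum_m\chi_m\sum_l\operatorname{sg}(l)\det\big[\nabla^{k-1}q_t(l_i-m_i)\big]_{i,k}.\tag{10}$$
Fourier inversion gives
$$\nabla^kq_t(l)=\frac1{2\pi}\int_{-\pi}^\pi e^{-\mathrm il\theta}(e^{\mathrm i\theta}-1)^ke^{-t(1-\cos\theta)}d\theta .$$
Rescale $\theta$ by $\sqrt t$. If $l/\sqrt t\to y$, dominated convergence gives $t^{(k+1)/2}\nabla^kq_t(l)\to(-1)^k\phi^{(k)}(y)$, where $\phi$ is the standard normal density. Two integrations by parts bound the same quantity by $C_k/(1+l^2/t)$ for $t\ge1$.

Consequently, $t^{N(N-1)/4}$ times the inner sum of (10) is bounded uniformly in $m$ and $t\ge1$. For each $m$ it converges to
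$$\int\operatorname{sg}(y)\det\big[(-1)^{k-1}\phi^{(k-1)}(y_i)\big]dy=\int|\Delta(y)|\prod_i\phi(y_i)\,dy=N!\prod_{j=1}^N\frac{\Gamma(j/2)}{\sqrt\pi}.$$
The first equality holds because the Hermite polynomials $(-1)^k\phi^{(k)}/\phi$ are monic. The second is Mehta's integral [M, Ch. 17]. By dominated convergence, $t^{N(N-1)/4}P(\tau>t)$ tends to the constant in (5). In particular, $h\ge0$ on ordered states.

**Harmonicity.** Put $\omega(z)=c_2(z-1)+c_1(1/z-1)$. The ladder
$$z^ne^{u(z-1)+v(1/z-1)}=e^{t\omega(z)+\beta(z-1/z)}\psi_z(x,n)\tag{11}$$
shows that $e^{-s\omega(z)}\psi_z(X_i(s),n_i(s))$ is a martingale. Form the determinant, divide by $\Delta(z)$, and let all $z_k\to1$. Since $\omega(1)=0$, we find that $h(X(s),\varepsilon(s))$ is a martingale. It vanishes at $\tau$, so
$$h(x,\varepsilon)=E[h(X(t),\varepsilon(t));\tau>t].\tag{12}$$

**Positivity.** Suppose $\tau>0$. For small $t$, there is positive probability that every particle reverses exactly once before time $t$, without a collision. To see this, first wait briefly, so that tied particles with opposite velocities separate. Then reverse the members of each tied group in quick succession. Use decreasing order of index for a group moving up, and increasing order for a group moving down.

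On this event the law of $X(t)$ is absolutely continuous. Each $h(\cdot,\eta)$ is a nonzero polynomial, since its top-degree part is a nonzero multiple of $\Delta(x)$. So $h(X(t),\varepsilon(t))>0$ almost surely on this event, and (12) gives $h(x,\varepsilon)>0$.

**Conditioning.** On $\mathcal F_t$, the density of $P(\,\cdot\mid\tau>T)$ is
$$\mathbf 1_{\{\tau>t\}}P_{X(t),\varepsilon(t)}(\tau>T-t)/P(\tau>T).$$
By (5) it converges pointwise to the density of $P^h$, which has mass $1$ by (12). Scheffé's lemma finishes the proof. ∎

## 7. Exact laws under $P^h$

### Proof of Theorem 5(a)

Let $\pi_k$ be any polynomials of degree $k-1$ with leading coefficient $1/(k-1)!$. Then
$$\det\Big[\sum_mp_{m-n_i(s)}(u_i(s),v_i(s))\,\pi_k(m)\Big]=h(X(s),\varepsilon(s)).$$
For $\pi_k(m)=\binom m{k-1}$ this follows by differentiating (11) at $z=1$, since the prefactor there is the same for all particles and equals $1$ at $z=1$. The general case follows by column operations.

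Define
$$\widetilde F_k(u,v,n)=\sum_mp_{m-n}(u,v)\pi_k(m)-\mathbf 1_{\{v\ge0\}}\sum_{m\le0}p_{m-n}(u,v)\pi_k(m).$$
The second sum vanishes when $v=0$ and $n\ge1$. By (C) and (P), $D(s)=\det[\widetilde F_k(\xi_i(s))]$ is a martingale. It vanishes at $\tau$.

It also vanishes at $T=\inf\{s:u_1(s)<0\}$ if $T\le t$. At that time $\xi_1=(0,t-T,0)$, so the first row is zero by (6).

On $\{\tau\wedge T>t\}$ every $v_i(t)\le0$, and $v_i(t)=0$ forces $n_i(t)\ge1$. So $D(t)=h(X(t),\varepsilon(t))$ on this event. By (S), $D(0)=P^h(T>t)$. The events $\{T>t\}$ and $\{X_1(t)\le\beta\}$ differ only on $\{X_1(t)=\beta,\ \varepsilon_1(t)=0\}$, which is null. Thus, with $u=c_2t+\beta$ and $v=c_1t-\beta$,
$$P^h(X_1(t)\le\beta)=\det\Big[\sum_{m\ge1}p_{m-i}(u,v)\pi_k(m)\Big]_{i,k=1}^N.\tag{13}$$

Choose $\pi_k(m)=\binom{m+k-2}{k-1}$. Let $\Pi$ be Poisson with mean $u$. Let $Z$ be the $(i+\Pi)$-th point of an independent unit Poisson process $\Pi'$. The density of $Z$ is
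$$p_{1-i}(u,y)=e^{-u-y}\partial_u^{i-1}I_0(2\sqrt{uy}).$$
The variable $m=i+\Pi-\Pi'(v)$ has law $p_{m-i}(u,v)$, and $m\ge1$ exactly when $Z>v$. Given such an $m$, the variable $Z-v$ is Gamma$(m)$, with $(k-1)$-th moment $(k-1)!\,\pi_k(m)$. So the $(i,k)$ entry of (13) equals
$$\int_v^\infty\frac{(y-v)^{k-1}}{(k-1)!}\,p_{1-i}(u,y)\,dy .$$
By Andréief's identity and the translation invariance of $\Delta$, (13) equals
$$C(u)\int_{(v,\infty)^N}\Delta(y)\det\big[\partial_u^{i-1}I_0(2\sqrt{uy_j})\big]e^{-\sum_jy_j}\,dy .$$
Up to normalisation, the integrand is the joint density of the squared singular values of $\mathcal G+\sqrt u\,I$. This is the non-central complex Wishart law [J]; see [KMW] for its determinantal form. At $v=0$ the left side of (13) is $1$, so $C(u)$ is the normalising constant. ∎

### A Fredholm form of (13)

Write $\mathcal E(z)=e^{u(z-1)+v(1/z-1)}$. Row operations replace $p_{m-i}$ in (13) by
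$$a_i(m)=[z^m]\ z(z-1)^{i-1}\mathcal E(z).$$
This time choose
$$\pi_k(m)=\operatorname*{Res}_{w=1}\frac{w^{m-1}}{\mathcal E(w)(w-1)^k}.$$
Then $\sum_{m\in\mathbb Z}a_i(m)\pi_k(m)=\delta_{ik}$. Using $\det(I-AB)=\det(I-BA)$, we get
$$P^h(X_1(t)\le\beta)=\det(I-L)_{\ell^2(\mathbb Z_{\ge0})},\qquad L(m,m')=\sum_{i=1}^Na_i(-m)\pi_i(-m').$$
Summing the geometric series gives
$$L(m,m')=\frac1{(2\pi\mathrm i)^2}\oint_0dz\oint_1dw\ \frac{z^m}{w^{m'+1}}\,\frac{\mathcal E(z)(1-z)^N}{\mathcal E(w)(1-w)^N}\,\frac1{z-w}.\tag{14}$$
The contours bound disjoint discs around $0$ and $1$. The other term of the geometric sum has no pole at $w=1$ and drops out.

### Proof of Theorem 6(a)

Let $\beta=b\sqrt{c_1c_2}$ and
$$h_\beta(x,\varepsilon)=\lim_{z_1,\dots,z_N\to1}\frac{\det\big[(\psi_{z_k}-\psi_{r^2/z_k})(x_i-\beta,n_i)\big]}{\Delta(z)}.$$
Since $\omega(r^2/z)=\omega(z)$, the argument for (12) shows that $h_\beta(X(s),\varepsilon(s))$ is a martingale. It vanishes at a collision. It also vanishes at the barrier, because $\psi_z(0,0)=1$. So
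$$h_\beta(x,\varepsilon)=E[h_\beta(X(t),\varepsilon(t));\tau_\beta>t].$$

Write $h_\beta$ as a determinant of derivatives, as in (4). Without the reflected terms it equals $h$. Each reflected term is a polynomial times $e^{-\kappa(\beta-x_i)}$, since $\kappa=r^{-2}-r^2$. Also $\kappa\ge r^{-1}-r$. Hence on $\{\tau_\beta>t\}$, at time $t$,
$$|h-h_\beta|\le C(1+t)^Ce^{-\kappa(\beta-X_1(t))}\le C'(1+t)^C\,\psi_r(X_1(t),n_1(t)).$$
The last factor has expectation proportional to $e^{t\omega(r)}$, and $\omega(r)=2\sqrt{c_1c_2}-1<0$. Letting $t\to\infty$ gives
$$P^h(M\le\beta)=h_\beta(x,\varepsilon)/h(x,\varepsilon).$$

Now use $x_i=0$ and $n_i=i$, and substitute $z_k=ry_k$. Note that $\beta(r+1/r)=b$. The ratio $h_\beta/h$ is the limit, as distinct $y_k$ tend to $1/r$, of
$$\frac{\det[y_k^{i-1}-\theta(y_k)y_k^{1-i}]}{\det[y_k^{i-1}]},\qquad\theta(y)=y^{-2}e^{-b(y-1/y)}.\tag{15}$$
Let $\Lambda(y)=\prod_l(y-y_l)$. Lagrange interpolation gives
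$$y_k^{1-i}=\sum_l\frac{\Lambda(1/y_k)}{(1/y_k-y_l)\Lambda'(y_l)}\,y_l^{i-1}\qquad(1\le i\le N).$$
So (15) equals
$$\det\Big[\delta_{kl}-\frac{\theta(y_k)\Lambda(1/y_k)}{(1/y_k-y_l)\Lambda'(y_l)}\Big].$$
Conjugate by a diagonal matrix to replace $\Lambda'(y_l)$ with $\Lambda'(y_k)$. Expand $(1/y_k-y_l)^{-1}=-\sum_{m\ge0}y_k^{-m}y_l^{-m-1}$ and use $\det(I-AB)=\det(I-BA)$. The result is $\det(I-\widetilde H)$, where
$$\widetilde H(m,m')=-\sum_k\frac{\theta(y_k)\Lambda(1/y_k)}{\Lambda'(y_k)\,y_k^{m+m'+1}}=\frac1{2\pi\mathrm i}\int_{1+\delta+\mathrm i\mathbb R}\frac{\theta(y)\Lambda(1/y)}{\Lambda(y)\,y^{m+m'+1}}\,dy .$$
The last equality follows by closing the contour to the right, where the integrand is $O(|y|^{-N-3})$.

As $y_k\to1/r$, we have $\widetilde H\to H$ entrywise, with the uniform bound $C(1+\delta)^{-m-m'}$. By Hadamard's inequality, the Fredholm determinants converge. ∎

## 8. The Tracy–Widom limits

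We use the following formulas on $L^2(0,\infty)$, from [TW] and [FS] respectively:
$$F_{\rm GUE}(s)=\det\big(I-K_{\rm Ai}(s+x,s+x')\big),\qquad F_{\rm GOE}(s)=\det\big(I-\operatorname{Ai}(s+x+x')\big).$$
With all contours equal to $1+\mathrm i\mathbb R$,
$$\operatorname{Ai}(x)=\int\frac{d\zeta}{2\pi\mathrm i}\,e^{\zeta^3/3-x\zeta},\qquad K_{\rm Ai}(x,x')=\iint\frac{d\zeta\,d\zeta'}{(2\pi\mathrm i)^2}\,\frac{e^{\zeta^3/3-x\zeta+\zeta'^3/3-x'\zeta'}}{\zeta+\zeta'}.$$

Suppose that $\delta=\delta_N\to0$ and that kernels $T_N$ on $\mathbb Z_{\ge0}$ satisfy
$$\delta^{-1}T_N(\lfloor x/\delta\rfloor,\lfloor x'/\delta\rfloor)\to T(x,x'),\qquad|T_N(m,m')|\le C\delta e^{-\delta m/2}.\tag{16}$$
Then $\det(I-T_N)\to\det(I-T)$, by Hadamard's inequality and dominated convergence in the Fredholm series. The next lemma will give (16) in both cases.

**Lemma 8.** Let $B$ be $\mathbb R$ or a compact interval with $0$ in its interior. Let $\Phi,\Psi$ be analytic near $\{0\le\operatorname{Re}\zeta\le\delta_0,\ \operatorname{Im}\zeta\in B\}$, with $\Phi'$ and $\operatorname{Re}\Psi$ bounded on this set. Assume that

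* $\Phi(\zeta)=c\zeta^3/3+O(\zeta^4)$ with $c>0$, and $\Psi(\zeta)=\zeta+O(\zeta^2)$;
* $\sup\{\operatorname{Re}\Phi(\mathrm i\nu):\nu\in B,\ |\nu|\ge\nu_0\}<0$ for every $\nu_0>0$.

Fix $s\in\mathbb R$, and put $\delta=(cN)^{-1/3}$ and $\mathcal I_N=e^{N\Phi-s\Psi/\delta}$. Then $\mathcal I_N(\delta\zeta)\to e^{\zeta^3/3-s\zeta}$. Moreover, there are $\nu_0,c',C>0$ such that for large $N$ and $\nu\in B$,
$$|\mathcal I_N(\delta+\mathrm i\nu)|\le\begin{cases}Ce^{-c'\nu^2/\delta^2},&|\nu|\le\nu_0,\\ e^{-c'N},&|\nu|\ge\nu_0.\end{cases}$$

*Proof.* The limit is Taylor's formula. Near $0$ we have $\operatorname{Re}\Phi'(x+\mathrm i\nu)\le\frac{3c}2x^2-\frac c2\nu^2$. Integrating in $x$, and using $\operatorname{Re}\Phi(\mathrm i\nu)\le0$, gives
$$N\operatorname{Re}\Phi(\delta+\mathrm i\nu)\le\tfrac12-\nu^2/(2\delta^2).$$
Together with $|\operatorname{Re}\Psi(\delta+\mathrm i\nu)|\le C(\delta+\nu^2)$, this gives the first bound. For the second, use $\operatorname{Re}\Phi(\delta+\mathrm i\nu)\le\operatorname{Re}\Phi(\mathrm i\nu)+C\delta$ and $|\operatorname{Re}\Psi|/\delta=O(N^{1/3})$. ∎

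### Proof of Theorem 6(b)

Put $\mu=r/(1-r)$ and $y=1+\zeta$. Take $B=\mathbb R$ and
$$\Phi=-\mu(y-1/y)+\log\frac{1-r/y}{1-ry},\qquad\Psi=\tfrac12(y-1/y).$$
For $y=e^x$ near $1$,
$$\Phi=-2\mu\sinh x+2\sum_{j\ge1}\frac{r^j}j\sinh jx .$$
The linear term cancels, and $\sum_jj^2r^j-\mu=\sigma(r)^3$. So $c=\sigma(r)^3$.

On the line $y=1+\mathrm i\nu$, put $q=\nu^2/(1+\nu^2)$. Then
$$2\operatorname{Re}\Phi=-2\mu q+\log\frac{1+(2\mu+\mu^2)q}{1+\mu^2\nu^2}\le-2\mu q+\log(1+2\mu q).$$
The right side is negative and decreasing for $q>0$. The boundedness assumptions hold for $\delta_0<1/r-1$. So Lemma 8 applies.

The value of $b$ in the theorem is $\mu N+s/(2\delta)$. For this value,
$$H(m,m')=\frac\delta{2\pi\mathrm i}\int_{1+\mathrm i\mathbb R}\mathcal I_N(\delta\zeta)\,(1+\delta\zeta)^{-m-m'-3}\,d\zeta .$$
The region $|\operatorname{Im}\delta\zeta|\ge\nu_0$ contributes $O\big(e^{-c'N}(1+\delta)^{-m-m'}\big)$, because $|y|^{-3}$ is integrable. On the remaining region, the Gaussian bound permits dominated convergence. This gives (16) with $T=\operatorname{Ai}(s+x+x')$. ∎

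### Proof of Theorem 5(b)

Both $\alpha$ and $\gamma$ increase with $z_0$, and their sum runs from $1$ to $\infty$. So $z_0$ is well defined. Let
$$V(z)=\alpha z+\gamma/z+\log(1-z).$$
Direct calculation gives $V'(z_0)=V''(z_0)=0$ and $V'''(z_0)=-\sigma(z_0)^3/z_0^3$.

Put $c=\sigma(z_0)^3/2$, $\delta=(cN)^{-1/3}$ and $d=s/(\delta(z_0+1/z_0))$. The values of $t$ and $\beta$ in the theorem correspond to $u=\alpha N+d$ and $v=\gamma N-d$. So in (14),
$$\mathcal E(z)(1-z)^N=e^{-t}\,e^{NV(z)+d(z-1/z)}.$$

Consider two circles through $z_0$.

* On $|z|=z_0$, the derivative of $\operatorname{Re}V$ with respect to $\cos(\arg z)$ is $z_0/(1-z_0)^2-z_0/|1-z|^2$. This is positive for $z\ne z_0$, so $\operatorname{Re}V$ has its unique maximum at $z_0$.
* On $|w-1|=1-z_0$, the derivative of $\operatorname{Re}V$ with respect to $\operatorname{Re}w$ is $\alpha(1-z_0^4/|w|^4)$. This is positive for $w\ne z_0$, so $\operatorname{Re}V$ has its unique minimum at $z_0$.

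Parametrise
$$z=z_0e^{-\zeta},\qquad w=1-(1-z_0)e^{-z_0\zeta'/(1-z_0)},$$
with the imaginary parts of $\zeta$ and $\zeta'$ ranging over one period centred at $0$. Let
$$U(z)=\frac{z-1/z}{z_0+1/z_0}.$$
Lemma 8 then applies, with the constant $c$ above, to both pairs
$$(\Phi,\Psi)=\big(V(z)-V(z_0),\ U(z_0)-U(z)\big),\qquad(\Phi,\Psi)=\big(V(z_0)-V(w),\ U(w)-U(z_0)\big).$$
The product of the two resulting functions $\mathcal I_N$ is the ratio $\mathcal E(z)(1-z)^N/\big(\mathcal E(w)(1-w)^N\big)$ in (14).

Take the contours $\operatorname{Re}\zeta=\operatorname{Re}\zeta'=\delta$. They bound disjoint discs, and on them
$$|z|=z_0e^{-\delta},\qquad|w|\ge z_0,\qquad|z-w|\ge z_0\delta/2$$
for large $N$. Replace $L(m,m')$ by $z_0^{m'-m}L(m,m')$, which leaves the Fredholm series unchanged. Lemma 8 bounds the new kernel by $C\delta e^{-\delta m}$.

Finally, rescale $\zeta$ and $\zeta'$ by $\delta$. For $m=\lfloor x/\delta\rfloor$ and $m'=\lfloor x'/\delta\rfloor$,
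$$(z/z_0)^m(z_0/w)^{m'}\to e^{-x\zeta-x'\zeta'},\qquad\frac1\delta\,\frac{dz\,dw}{w(z-w)}\to\frac{d\zeta\,d\zeta'}{\zeta+\zeta'}.$$
Both parametrisations reverse orientation, so the two signs cancel. Dominated convergence gives (16) with $T=K_{\rm Ai}(s+x,s+x')$. ∎
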